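\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\epsin}{\varepsilon_{in}}
\newcommand{\epsm}{\varepsilon_{\max}}
\newcommand{\tin}{\tau_{in}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tj}{\tilde{\jmath}}
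\newcommand{\tM}{\tilde M}
\newcommand{\tB}{\tilde B}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bfseries Global stabilization of a moving interface among the entropy
solutions of a \texorpdfstring{$2\times2$}{2x2} weakly hyperbolic system:
continuous sedimentation with a stiff bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a proportional feedback on the total mass of solids stabilizes,
globally and exponentially, the nonlinear $2\times2$ model of a continuous
settler whose bed is sufficiently stiff. Amirat, Andrieu, Bajodek and Valentin
stabilized the linearization of this model by a full-state feedback and left the
nonlinear problem open. Our estimate holds for every bounded entropy solution
with strong traces, on its whole interval of existence, whatever the size of the
initial error. The solution may contain any number of shocks, and the bed may
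break into layers separated by voids or by vacuum. The feedback uses one scalar
measurement and keeps the underflow positive. We first show that every such
solution has an interface, and then build a Lyapunov functional in a mass
coordinate attached to it. The flow supplies energy to the voids at a rate that
exactly offsets the drag to leading order. The sign of the remainder comes from a
comparison of the solution with free fall.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A continuous settler receives a dilute suspension at the top and delivers a
concentrated sediment at the bottom. The particles fall freely until they reach
the \emph{bed}, where they touch each other and carry a stress. The operator has
to hold the surface of the bed, the \emph{interface}, at a given depth, and can
act only on the underflow pump.

Kynch's theory \cite{Kynch} describes the unit by one conservation law. Keeping
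the inertia of the particles leads to a $2\times2$ system of balance laws, which
is pressureless above the interface and strictly hyperbolic below it. Amirat,
Andrieu, Bajodek and Valentin \cite{AABV} formulated the regulation of this
system as the stabilization of a shock. They proved local well-posedness for
piecewise classical solutions. They also proved that a full-state feedback makes
the linearized loop exponentially stable, under a small-gain condition which they
verify for stiff beds. They name the passage to the nonlinear system as the main
open question, and ask which class of solutions is suited to it.

Two obstacles stand in the way.

First, the class of piecewise classical solutions is very narrow. In the example
of \cite{AABV}, the solid fraction under the interface exceeds the contact
threshold by $1.5\times10^{-7}$, and this margin tends to zero as the bed gets
stiffer. A weak rarefaction is enough to open voids in the bed, and these close
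through new shocks. A result that covers perturbations of a fixed size has to be
stated for weak solutions.

Second, the voids draw energy from the flow. The relative energy of a void is its
volume times the stationary stress at its position, so it grows as fresh sediment
piles up on top. Just under the interface, its growth rate equals the drag
coefficient to leading order. Production and dissipation therefore have the same
size, however stiff the bed is. The linearized system does not see this effect.

We address the following question.

\begin{quote}
\emph{Is there a feedback law for the underflow under which all entropy solutions
of the nonlinear system converge exponentially to the stationary profile, with no
smallness condition on their initial data?}
\end{quote}
We answer yes for sufficiently stiff beds. The law is
$v_m=v_m^*+k(M-M^*)$, where $M$ is the total amount of solids in the unit.

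There are four contributions.
\begin{enumerate}[label=(\arabic*),leftmargin=2em,itemsep=2pt]
\item Every entropy solution has an interface: a Lipschitz curve above which the
flow is an explicit free fall, and which at almost every time is either a
particle path or a shock into the compressed phase (Theorem~\ref{thm:front}).
\item A weighted relative energy of the region below the interface satisfies a
dissipation inequality, up to two linear functionals of the state
(Theorem~\ref{thm:diss}).
\item These functionals have the right sign, up to small errors, because the
upper part of the bed cannot on average overtake free fall
(Lemma~\ref{lem:lag}).
\item The nonlinear closed loop is globally exponentially stable
(Theorem~\ref{thm:main}). The bounds on the transient and on the integrated mass
error do not depend on the stiffness. If the bed stays in contact from some time
on, the decay rate does not depend on it either.
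\end{enumerate}
The result is an estimate on solutions: we do not prove that global entropy
solutions exist for large data. The stiffness threshold is not evaluated
numerically, and soft beds such as activated sludge are not covered.

The closest earlier work is the following.
\begin{itemize}[leftmargin=1.5em,itemsep=2pt]
\item \emph{Stationary shocks.} Boundary feedbacks that stabilize a shock are
given in \cite{BCHS} for hydraulic jumps and in \cite{CDSY} for traffic flow.
The stability of transonic nozzle shocks is proved in \cite{RXX}. These results
concern small piecewise smooth perturbations, with strict hyperbolicity on both
sides of the shock.
\item \emph{Stabilization of entropy solutions.} For $2\times2$ conservation
laws, \cite{CEGGP} treats small $BV$ perturbations of a constant state. The
global result of \cite{BCH} is for scalar laws with positive speeds, coupled at
the boundary.
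\item \emph{Relative entropy.} The method is due to Dafermos \cite{Daf} and
DiPerna \cite{DiP}. Its extension to shocks by shifts and weights, and the class
of solutions with strong traces, come from \cite{LV,KV}. Source terms are treated
in \cite{Krupa}, and inflow and outflow boundaries in \cite{KMOV}. These works
give contraction or finite-time stability, and use a strictly convex entropy.
Ours is not strictly convex in the dilute phase. The stiff limit of a congested
zone is studied for small $BV$ data in \cite{ABP}.
\item \emph{Lyapunov methods.} Exponential weights are standard in boundary
control \cite{CAB}. Combining the energy with a primitive of the density is the
usual way to obtain decay for the damped Euler equations; see \cite{PZ} for
entropy solutions between two walls.
\item \emph{Control of sedimentation.} The feedback itself is not new.
Proportional regulation of the underflow by the total mass was proposed for the
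scalar model by Diehl \cite{Diehl}; see also \cite{BBDF}.
\end{itemize}

Throughout, superscripts $-$ and $+$ denote the traces above and below the
interface, and the subscript $b$ denotes a trace at the bottom. We write
$(s)_\pm=\max(\pm s,0)$ and $D=\partial_t+v\partial_z$. The constants $c,C>0$,
and those implied by $O(\cdot)$ and $\asymp$, depend only on the fixed data of
Section~\ref{ssec:model}. They do not depend on the stiffness, the gain, the
solution or the time horizon.

\section{Problem statement}
\label{sec:model}

\subsection{The model and its stiffness parameter}
\label{ssec:model}

The depth $z$ runs from the inlet $z=0$ to the outlet $z=z_b$. The solid fraction
$\eps$ and the particle velocity $v$ satisfy \cite{AABV}
\begin{equation}\label{eq:model}
  \partial_t\eps+\partial_z(\eps v)=0,\qquad
  \partial_t(\eps v)+\partial_z(\eps v^2+p)=\eps G,
\end{equation}
with $p=\sigma_e(\eps)$ and $G=K-\Rc(\eps)(v-v_m(t))$. Here $K>0$ is the apparent
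gravity and the underflow velocity $v_m$ is the control. The state is
$y=(\eps,\eps v)$. With $\gamma=\Rc(0)>0$ and $v_0\triangleq K/\gamma$, the
boundary conditions are
\begin{equation}\label{eq:BC}
  \eps(t,0)=\epsin,\qquad v(t,0)=v_m(t)+v_0,\qquad v(t,z_b)=v_m(t).
\end{equation}

\begin{assumption}[Closures]\label{ass:clos}
We have $0<\epsin<\eps_c<\epsm<1$ and $\sigma_e=\Sigma/\delta$ with $\delta>0$.
The functions $\Sigma$ and $\Rc$ are continuous on $[0,\epsm]$, with $\Sigma=0$
and $\Rc=\gamma$ on $[0,\eps_c]$. On $[\eps_c,\epsm]$,
\[
  \Sigma\in C^2,\quad \Sigma'>0,\quad(\eps\Sigma)''\ge0,\quad
  \eps_c^2\,\Sigma'(\eps_c)=1,\qquad \Rc\in C^1,\quad\Rc'>0 .
\]
\end{assumption}

The bed is stiff when $\delta$ is small. The fixed data are $K$, $z_b$, $\epsin$,
$\eps_c$, $\epsm$, $\Sigma$, $\Rc$ and a target level $z_s^*\in(0,z_b)$. We set
\[
  \tau_c\triangleq1/\eps_c,\qquad \tin\triangleq1/\epsin,\qquad
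  \Delta\triangleq\tin-\tau_c,\qquad f_0\triangleq v_0/\Delta .
\]
Let $\Theta$ be the inverse of $\tau\mapsto\Sigma(1/\tau)$ on $[1/\epsm,\tau_c]$.
It is $C^2$, with $\Theta(0)=\tau_c$, $\Theta'(0)=-1$ and $\Theta'<0$. Let
\[
  \hat\tau\triangleq\Theta(\delta p)=\min(1/\eps,\tau_c),\qquad
  e\triangleq\int_0^\eps\sigma_e(s)s^{-2}\dd s .
\]
Assumption~\ref{ass:clos} gives
\begin{equation}\label{eq:clos}
  \tau_c-\hat\tau\asymp\Rc-\gamma\asymp\delta p\le C,\qquad e\asymp\delta p^2,
  \qquad e\le\tfrac12\,p\,(\tau_c-\hat\tau).
\end{equation}
The last inequality holds because $p$ is a convex function of $1/\eps$.

\subsection{Entropy solutions}

We write $f_{in}\triangleq\epsin(v_m+v_0)$ and $f_b\triangleq(\eps v)_b$ for the
fluxes at the two ends. The slip at the outlet is $\ell\triangleq v_b-v_m$, with
$\ell=0$ if $\eps_b=0$.

\begin{definition}[Entropy solution]\label{def:sol}
A function $y\in C([0,T];L^1(0,z_b))$, with $0\le\eps\le\epsm$ and $v$ bounded,
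is an \emph{entropy solution} if the following hold:
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=1pt]
\item \emph{balance laws:} in the sense of distributions, $y$ satisfies
\eqref{eq:model} and
\[
  \partial_t\bigl[\eps(\tfrac12v^2+e)\bigr]
  +\partial_z\bigl[\eps v(\tfrac12v^2+e)+pv\bigr]\le\eps vG;
\]
\item \emph{strong traces:} for every Lipschitz curve $s:[0,T]\to[0,z_b]$ and
almost every $t$, $y(t,\cdot)$ has one-sided essential limits at $s(t)$;
\item \emph{boundary conditions:} for almost every $t$, the inlet conditions of
\eqref{eq:BC} hold, and at the outlet either $\ell=0$ or
\begin{equation}\label{eq:out}
  \eps_b\le\eps_c,\qquad 0\le f_b\le\epsm v_m,\qquad
  \sigma_e(f_b/v_m)\le f_b\,(\ell)_+ .
\end{equation}
\end{enumerate}
\end{definition}

Property (ii) is that of \cite{LV,KV}. It holds whenever $y(t,\cdot)\in BV$ for
almost every $t$. No bound on the total variation or on $\|v\|_\infty$ enters our
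estimates. The alternative \eqref{eq:out} enlarges the class, in the spirit of
\cite{DL}, by letting a dilute flow leave before a bed can form. For $\ell>0$ it
says that the shock which would slow the particles down to $v_m$ has a
nonnegative speed. In both cases $p_b\ell=0$ and $0\le f_b\le v_m$. As in
\cite{AABV}, the inlet conditions presuppose that the bed does not cover the
feed.

\begin{lemma}[Moving frames]\label{lem:frame}
For every Lipschitz function $U(t,z)$, with $\eta_U\triangleq\frac12(v-U)^2+e$,
\begin{align*}
  \partial_t\bigl[\eps(v-U)\bigr]+\partial_z\bigl[\eps v(v-U)+p\bigr]
  &=\eps(G-DU),\\
  \partial_t(\eps\eta_U)+\partial_z\bigl[\eps v\eta_U+p(v-U)\bigr]
  &\le\eps(v-U)(G-DU)-p\,\partial_zU .
\end{align*}
\end{lemma}

\begin{proof}
For the first line, subtract $U$ times the mass balance from the momentum
balance. For the second, add $U^2/2$ times the mass balance and $-U$ times the
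momentum balance to the entropy inequality.
\end{proof}

By (ii), such relations can be multiplied by nonnegative Lipschitz weights and
integrated between Lipschitz curves, the boundary terms being given by the
traces. The resulting differential inequalities in $t$ are understood in the
sense of distributions.

\subsection{The stationary profile and the feedback}

We describe the stationary bed as a function of the amount $m$ of solids lying
between the interface and the current point. A bar denotes a function of $m$
built from this profile, and a prime on it denotes $\dd/\dd m$.

\begin{lemma}[Stationary profile]\label{lem:steady}
For $\delta$ small there are numbers $f,v_m^*>0$, $B^*\in(0,z_b)$ and a function
$\bar p\in C^1([0,z_b])$ such that, with $\bar\tau=\Theta(\delta\bar p)$,
$\bar v=f\bar\tau$ and $\bar\Delta=\tin-\bar\tau(0)$,
\begin{equation}\label{eq:steady}
\begin{gathered}
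  \bar p'+f\bar v'=K-\bar\Rc\,(\bar v-v_m^*),\qquad \bar p(0)=f^2\bar\Delta,\\
  f\tin=v_m^*+v_0,\qquad\bar v(B^*)=v_m^*,\qquad
  \int_0^{B^*}\bar\tau\dd m=z_b-z_s^* .
\end{gathered}
\end{equation}
Moreover, uniformly on $[0,z_b]$,
\begin{gather}
  f=f_0+O(\delta),\quad \bar p=f_0v_0+Km+O(\delta),\quad
  \bar p'=K+O(\delta),\quad|\bar\tau-\tau_c|+|\bar\tau'|\le C\delta,
  \label{eq:exp}\\
  \gamma\bar p-f\bar p'=\gamma Km-\delta f^3K+O(\delta m+\delta^2).
  \label{eq:crit}
\end{gather}
\end{lemma}

The proof is in Appendix~\ref{app:steady}. The stationary solution $y^*$ has the
constant flux $f$. Its solid fraction $\eps^*$ equals $\epsin$ for $z<z_s^*$, and
$1/\bar\tau(m)$ at $z=z_s^*+\int_0^m\bar\tau$. Formula \eqref{eq:crit} is the
second obstacle of the introduction: at $m=0$ the growth rate $f\bar p'/\bar p$
slightly exceeds $\gamma$.

Let $M\triangleq\int_0^{z_b}\eps\dd z$, $M^*\triangleq\epsin z_s^*+B^*$ and
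$\tM\triangleq M-M^*$. From now on, $y$ is an entropy solution with the feedback
\begin{equation}\label{eq:feedback}
  v_m(t)=v_m^*+k\,\tM(t).
\end{equation}

\begin{assumption}[Stiffness and gain]\label{ass:stiff}
The gain $k$ is positive, and
\[
  \vartheta\triangleq k+\delta^{1/12}+\sqrt\delta/k\le\vartheta_0,
\]
where $\vartheta_0>0$ is a small constant depending only on the fixed data.
\end{assumption}

Any small gain is thus allowed, for all sufficiently stiff beds. We decrease
$\vartheta_0$ finitely many times without further mention. Since $|\tM|\le z_b$,
we have $|v_m-v_m^*|\le kz_b$, so $v_m\ge c$. Since $\dot M=f_{in}-f_b$ is
bounded, $|\dot v_m|\le Ck$. By \eqref{eq:steady},
\begin{equation}\label{eq:mass}
  \dot M=-k'\tM+q,\qquad
  k'\triangleq k\Bigl(\frac1{\bar\tau(B^*)}-\epsin\Bigr)\asymp k,\qquad
  q\triangleq\frac{v_m}{\bar\tau(B^*)}-f_b .
\end{equation}

\section{The interface and the mass-coordinate reformulation}
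\label{sec:reform}

A weak solution comes with no distinguished curve. We construct one, and then
compare the solution below it with the stationary bed.

\subsection{The interface of an entropy solution}

Extend $M$ and $v_m$ by constants for $t<0$. A particle that enters at time
$\alpha$ and feels no stress has a position $X(t,\alpha)$ given by
$X(\alpha,\alpha)=0$ and
\[
  \partial_tX=v_m(t)+v_0-\int_\alpha^te^{-\gamma(t-s)}\dot v_m(s)\dd s .
\]
The corresponding specific volume is
\begin{equation}\label{eq:tauf}
  \frac1{\eps_f}=-\frac{\partial_\alpha X}{f_{in}(\alpha)}
  =\tin-\frac{1-e^{-\gamma(t-\alpha)}}{\gamma f_{in}(\alpha)}\,\dot v_m(\alpha)
  =\tin+O(k).
\end{equation}
The paths therefore do not cross. They define a weak solution
$y_f=(\eps_f,\eps_fv_f)$ of \eqref{eq:model}, the \emph{free flow}, with $v_f$
positive and Lipschitz and $c\le\eps_f\le\eps_c-c$. At $t=0$ it is the constant
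inlet state.

\begin{theorem}[Interface]\label{thm:front}
Let $z_0\in[0,z_b)$ be such that $y(0,\cdot)=y_f(0,\cdot)$ on $(0,z_0)$; the
choice $z_0=0$ is always possible. There is a Lipschitz curve
$z_s:[0,T]\to[0,z_b]$ with $z_s(0)=z_0$ such that $y=y_f$ for $z<z_s(t)$. For
almost every $t$ with $z_s(t)<z_b$, we have $z_s(t)>0$, the mass flux
\[
  j\triangleq\eps^-(v^--\dot z_s)
\]
is nonnegative, and $\eps^+>\eps_c$ if $j>0$.
\end{theorem}

The proof is in Appendix~\ref{app:front}. We call $(z_s,z_b)$ the bed, although
it may contain dilute zones and vacuum. With $\tau^-\triangleq1/\eps^-$ and
$\Delta_s\triangleq\tau^--\hat\tau^+\asymp1$, the Rankine--Hugoniot relations read
\begin{equation}\label{eq:RH}
  \dot z_s=v^--j\tau^-,\qquad v^+=v^--j\Delta_s,\qquad p^+=j^2\Delta_s .
\end{equation}
They also hold when $j=0$, with the convention $v^+=v^-$ if $\eps^+=0$.

Let $\alpha(t)$ be the entry time of the free particle located at $z_s(t)$. Then
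$\int_{\alpha(t)}^tf_{in}=\int_0^{z_s}\eps\le z_b$, so
\begin{equation}\label{eq:alpha}
  j=f_{in}(\alpha)\,\dot\alpha,\qquad
  t-\alpha(t)\le T_0\triangleq\frac{z_b}{\epsin v_0}.
\end{equation}
Differentiating $z_s=X(t,\alpha(t))$ shows that $\tau^-$ is given by
\eqref{eq:tauf} wherever $j>0$. The effect of the feedback on the free flow is
measured by the bounded quantities
\[
  d_0(t)\triangleq\int_{t-T_0}^t|\dot M|,\qquad
  d(t)\triangleq|\dot M(t)|+d_0(t)+\min(j,1)\,|\dot M(\alpha(t))| .
\]
Indeed, with the velocity deficit $g\triangleq v_m+v_0-v$, we have $|g|\le kd_0$
above the interface, and
\begin{equation}\label{eq:free}
  |\dot v_m|+|g^-|\le kd,\qquad j|\tau^--\tin|\le Ck(1+j)d,\qquad
  \int_0^{z_s}|\eps-\epsin|\dd z\le Ckd_0 .
\end{equation}

\subsection{Error variables}

An integral without limits is taken in $z$ over the bed. Let
\[
  m(t,z)\triangleq\int_{z_s}^z\eps,\qquad B\triangleq m(t,z_b),\qquad
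  \tB\triangleq B-B^*,\qquad\tj\triangleq j-f .
\]
Then $Dm=j$ and $\dot B=j-f_b$. Barred functions are evaluated at $m(t,z)$. The
stress error, the elastic strain and the void fraction are
\[
  \pi\triangleq p-\bar p,\qquad\theta\triangleq\hat\tau-\bar\tau,\qquad
  \nu\triangleq(1-\eps\tau_c)_+ .
\]
They satisfy $|\theta|\le C\delta|\pi|$, $p\nu=0$ and
$1-\eps\bar\tau=\nu+\eps\theta$. We write $\|\pi\|^2\triangleq\int\eps\pi^2$. The
error to be controlled is
\begin{equation}\label{eq:error}
  \Ec\triangleq|z_s-z_s^*|^2+\int\bigl[\eps(v-\bar v)^2+\delta\eps\pi^2+\nu\bigr],
  \qquad \Xc\triangleq\Ec+\|y-y^*\|_{L^1(0,z_b)}^2 .
\end{equation}
It is quadratic in the elastic strain and linear in the void volume.

The excess volume below a point, and that of the whole bed, are
\[
  \xi(t,z)\triangleq\int_z^{z_b}(1-\eps\bar\tau)=z_b-z-\int_m^B\bar\tau,\qquad
  \zeta\triangleq\xi(t,z_s).
\]
Both are bounded. The central variable is the modified velocity error
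\begin{equation}\label{eq:W}
  W\triangleq v-V,\qquad V\triangleq\bar v+v_m-v_m^*+\gamma\xi .
\end{equation}
Finally, let
\[
  N\triangleq\int\bigl[\eps W^2+\delta\eps\pi^2+\nu\bigr],\qquad
  Z\triangleq|\tj|+|\zeta|+|\tB|+\delta\|\pi\|,\qquad
  a\triangleq v_m-\bar\tau(B)f_b .
\]
Since $\zeta=\int\nu+O(\delta\|\pi\|)$,
\begin{equation}\label{eq:xi}
  \|\xi\|_\infty\le|\zeta|+C\delta\|\pi\|\le C\min(\sqrt N,Z),\qquad
  (\zeta)_-\le C\delta\|\pi\| .
\end{equation}
We have $D\xi=-v+j\bar\tau-\bar\tau(B)\dot B$ and
$\dot\zeta=-\dot z_s-\bar\tau(B)\dot B$. With $\bar v(B)-v_m^*=O(\delta|\tB|)$,
\eqref{eq:RH} and \eqref{eq:free}, this gives
\begin{equation}\label{eq:kin}
  D\xi=-W-\gamma\xi-a+O(\delta Z),\qquad
  \dot\zeta=\Delta\,\tj-a+O\bigl(\delta Z+k(1+j)d\bigr).
\end{equation}
The level and the total mass are recovered from
\begin{equation}\label{eq:level}
  z_s-z_s^*=-\zeta-\int_{B^*}^B\bar\tau,\qquad
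  \tM=\epsin(z_s-z_s^*)+\tB+O(kd_0).
\end{equation}
Since $1-\epsin\bar\tau\ge c$, these relations give
$|\tB|\le C(|\tM|+|\zeta|+kd_0)$, and then
\begin{equation}\label{eq:equiv}
  \Xc\le C(N+\tM^2+d_0^2),\qquad N+\tM^2\le C(\Ec+d_0^2).
\end{equation}
For the $L^1$ term of $\Xc$ we have used \eqref{eq:free} above the interface, and
in the bed the identities $\eps v-f=\eps(v-\bar v)-f(1-\eps\bar\tau)$ and
$\int_0^m\bar\tau=z-z_s+\xi-\zeta$.

\subsection{A priori bounds}

\begin{lemma}[Absorbing set]\label{lem:abs}
We have $\Xc(t)\le C(1+e^{-ct}\Ec(0))$. There is a time
$t_0\le C\log(2+\Ec(0))+C/k$, with $t_0=0$ if $\Ec(0)\le c$, such that
\begin{equation}\label{eq:abs}
  N\le C,\qquad\zeta<\Delta B,\qquad z_s<z_b\qquad\text{for }t_0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:frame} with the bounded function
$U=v_m+\frac\gamma2\int_z^{z_b}(1-\eps\tau_c)$. Since
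$DU=\dot v_m+\frac\gamma2(\tau_cf_b-v)$, and by \eqref{eq:clos},
\[
  G-DU=-(\Rc-\tfrac\gamma2)(v-U)+O(1),\qquad
  -p\,\partial_zU=-\tfrac\gamma2\eps p(\tau_c-\hat\tau)\le-\gamma\eps e .
\]
Hence $E\triangleq\int_0^{z_b}\eps\eta_U$ satisfies
\[
  \dot E+cE+Q\le C,\qquad Q\triangleq f_b(\tfrac12\ell^2+e_b).
\]
As $\Xc+N\le C(1+E)$ and $E\le C(1+\Ec)$, this proves the first claim. It also
gives $N\le C$ after $t_*=C\log\max(1,\Ec(0))$, and a bound $C$ for the integral
of $Q$ over any later interval of length at most one.

By Definition~\ref{def:sol}(iii) and \eqref{eq:clos},
\[
  q\ge\eps_cv_m-f_b\ge-C\delta(p_b+f_b|\ell|)\ge-C\sqrt\delta\,(1+Q),
\]
where we used that $f_b\ge c$ when $p_b>0$. So \eqref{eq:mass} yields
$\tM(t)\ge-e^{-k'(t-t_*)}|\tM(t_*)|-C\sqrt\delta/k$. By \eqref{eq:level},
\[
  \Delta B-\zeta=\Delta B^*+\tin\tM+O(k+\delta),
\]
which is positive for $t\ge t_*+C/k$. If $\Ec(0)\le c$, it is positive for all
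$t\ge0$, by \eqref{eq:equiv} and $d_0(0)=0$. Finally, $z_s=z_b$ would force
$B=\zeta=0$.
\end{proof}

\section{A dissipation inequality for the bed}
\label{sec:diss}

In this section $t\ge t_0$, so that \eqref{eq:abs} holds.

\subsection{The Lyapunov functional and its dissipation}

The relative energy density of the bed is
\[
  \Hc\triangleq\eps\bigl(\tfrac12W^2+e_r\bigr)+\bar p\,\nu,\qquad
  e_r\triangleq e-\bar e+\bar p\,\theta\asymp\delta\pi^2,
\]
so that $\int\Hc\asymp N$.

\begin{definition}[Functional of the bed]
With $\kappa\triangleq\frac32\gamma f\delta$ and $\Pc\triangleq\int\eps W$, let
\begin{equation}\label{eq:V1}
  \Vc_1\triangleq\int e^{-\kappa m}\Hc-\frac{\gamma^2}{6\Delta}\zeta^3
  -\frac{\gamma f\delta}{2}\Pc^2 .
\end{equation}
\end{definition}

The choice of $\kappa$ is constrained on both sides. It must exceed
$\gamma f\delta$ to correct the sign of \eqref{eq:crit} at $m=0$. It must stay
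below $2\gamma f\delta$ for the acoustic flux $\pi W$ to be absorbed.

A void that leaves through the outlet dissipates at a linear rate, and an elastic
strain at a quadratic rate. To treat both we use the even convex $C^1$ function
\[
  \Gamma(s)\triangleq\frac{s^2}{\delta+|s|}.
\]
It satisfies $\Gamma(s)\le\min(|s|,s^2/\delta)$,
$|s|\le2\Gamma(s)+\sqrt{2\delta\Gamma(s)}$ and
$\Gamma(s+s')\le2\Gamma(s)+2\Gamma(s')$. On bounded sets, $s^2\le C\Gamma(s)$.
Let $a_0\triangleq v_m-f_b\hat\tau_b$ be the outflow rate of void, so that
$a=a_0+f_b\theta_b$. The dissipation rates are
\begin{equation}\label{eq:D}
\begin{aligned}
  \Dc_b&\triangleq(a_0)_++f_b\ell^2+\delta\pi_b^2,\\
  \Dc_1&\triangleq\delta N+\delta\|\pi\|^2+\delta\int\eps pW^2+\tj^{\,2}+\Dc_b,\\
  \Dc&\triangleq\Dc_1+\delta^{2/3}\zeta^2+\Gamma(k\tM)+\Gamma(d).
\end{aligned}
\end{equation}
If $\ell=0$, then $a_0\ge0$. Otherwise \eqref{eq:out} gives
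$(a_0)_-\le C\delta f_b|\ell|$ and $|\pi_b|=\bar p(B)\ge c$. In both cases,
\begin{equation}\label{eq:a}
  (a_0)_-\le C\sqrt\delta\,\Dc_b,\qquad\Gamma(a)\le C\Dc_b .
\end{equation}
The bound on $\tB$ that follows \eqref{eq:level} gives
$\delta Z^2\le C(\delta^{1/3}+\delta/k^2)\Dc\le C\vartheta^2\Dc$. With the
properties of $\Gamma$ and $N\le C$, we obtain the two rules by which products
will be estimated:
\begin{gather}
  \bigl(|a|+(1+j)d\bigr)\sqrt N+\bigl(|a|+(1+j)d\bigr)^2\le C\Dc,\label{eq:rule1}\\
  \delta Z\bigl(Z+\sqrt N+\|\pi\|+|\pi_b|\bigr)\le C\vartheta\Dc.\label{eq:rule2}
\end{gather}

\subsection{The dissipation inequality}

The \emph{lag} of a particle of the bed is its height above the position it would
have in an undisturbed suspension:
\begin{equation}\label{eq:x}
  x\triangleq z_s+\tin m-z=\xi-\zeta+\Delta m+O(\delta m).
\end{equation}
For $0\le\mu\le B$, the momentum deficit and the total lag of the top layer of
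mass $\mu$ are
\[
  I(\mu)\triangleq\int_{\{m<\mu\}}\eps g,\qquad
  J(\mu)\triangleq\int_{\{m<\mu\}}\eps x .
\]
We set $m_*\triangleq(\zeta)_+/\Delta\le B$ and $J_*\triangleq J(m_*)$. This
quantity bounds from below the moment $\Mc\triangleq\int m\nu$ of the voids:
\begin{equation}\label{eq:moment}
  \Mc-\frac{\zeta^2}{2\Delta}\ge J_*-C\delta|\zeta|\bigl(|\zeta|+\|\pi\|\bigr).
\end{equation}
For $\zeta\le0$ this follows from \eqref{eq:xi}. For $\zeta>0$, use
$\nu=-\partial_z\xi-\eps\theta$ and integrate by parts:
\[
  \Mc\ge\int\min(m,m_*)\,\nu\ge\int_{\{m<m_*\}}\eps\xi-C\delta m_*\|\pi\| .
\]
Then insert \eqref{eq:x}. The last term of \eqref{eq:moment} is at most
$C\min(\sqrt\delta,\vartheta\Dc)$ in size.

\begin{theorem}[Dissipation inequality for the bed]\label{thm:diss}
There is a constant $K_1=\gamma K+O(\delta)$ such that
\begin{equation}\label{eq:diss}
  \dot\Vc_1\le-c\,\Dc_1-K_1J_*-\gamma\,(a_0)_+\bigl(I(B)+\gamma J_*\bigr)
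  +C\vartheta\Dc .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:diss}. To use \eqref{eq:diss}, we need the sign
of $I$ and $J$, and we need to dissipate the three terms of $\Dc-\Dc_1$.

\subsection{Comparison with free fall}

The stress under a top layer can only push it upwards. If the drag coefficient
and the underflow were constant, this would give $I\ge0$ and $J\ge0$ once the
initial particles have left. We now estimate the defect.

Let $r\triangleq(\Rc-\gamma)(v-v_m)$. By Lemma~\ref{lem:frame} and \eqref{eq:RH},
\begin{equation}\label{eq:g}
\begin{gathered}
  \partial_t(\eps g)+\partial_z(\eps vg-p)=\eps(-\gamma g+r+\dot v_m),\qquad
  jg^+-p^+=jg^-,\\
  Dx=g-g^--j(\tau^--\tin),\qquad x^+=0 .
\end{gathered}
\end{equation}
Fix $t_1\ge t_0$. For $t\ge t_1$, let $t_-\triangleq\max(t_1,t-T_0)$ and
\[
  \hat\Dc(t)\triangleq\Dc(t)+\int_{t_-}^t\Dc,\qquad
  \iota(t)\triangleq N(t_1)\,\mathbf 1_{\{t\le t_1+T_0\}} .
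\]

\begin{lemma}[Sign of the lag]\label{lem:lag}
For almost every $t\ge t_1$ and every $\mu\in[0,B(t)]$,
\[
  I(\mu),\,J(\mu)\ge-C\vartheta-C\iota,\qquad J_*\ge-C\vartheta\hat\Dc-C\iota .
\]
\end{lemma}

\begin{proof}
We follow the layer backwards in time, and then estimate the contribution of $r$.

\emph{Step 1: the balance of the layer.} For $s\in[t_-,t]$, let
$\mu(s)\triangleq\mu-\int_s^tj$. Since $\dot B\le j$, we have $\mu(s)\le B(s)$.
If $\mu(s)>0$, then by \eqref{eq:alpha}
\[
  \int_{\alpha(s)}^tf_{in}=\int_0^{z_s(t)}\eps+\int_s^tj<M(t)\le z_b,
\]
so $s\ge\alpha(s)>t-T_0$. On the set of these $s$ we therefore have
$|g^-(s)|\le kd_0(t)$. The integral of $j$ over this set is at most $\mu$, and by
\eqref{eq:tauf} and \eqref{eq:alpha} that of $|\dot v_m|+j|\tau^--\tin|$ is at
most $Ckd_0(t)$.

Let $\phi:\mathbb R\to[0,1]$ be Lipschitz, nondecreasing and zero on
$(-\infty,0]$. The weight $\phi(\mu(s)-m)$ is annihilated by $D$ and vanishes at
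the outlet. Let $I_\phi$ and $J_\phi$ be the integrals of $\eps g$ and $\eps x$
against it. In $\dot I_\phi$ the stress contributes $\int\eps p\phi'\ge0$. Hence
\eqref{eq:g} gives, while $\mu(s)>0$,
\[
  \dot I_\phi+\gamma I_\phi\ge-\varrho-j|g^-|-\mu|\dot v_m|,\qquad
  \dot J_\phi\ge I_\phi-\mu\bigl(|g^-|+j|\tau^--\tin|\bigr),
\]
where $\varrho(s)\triangleq\int_{\{m<\mu(s)\}}\eps\,(r)_-$. If $t>t_1+T_0$, both
integrals vanish at $s=t_-$. Otherwise they are at least $-CN(t_1)$ at $s=t_1$,
because
\[
  g\ge\tfrac12v_0-|W+\gamma\xi|\ge-C(W+\gamma\xi)^2,\qquad
  x\ge cm-2\|\xi\|_\infty .
\]
Integrating in $s$, and letting $\phi$ tend to the indicator of $(0,\infty)$,
\begin{equation}\label{eq:IJ}
  I(\mu)\ge-C\iota-C\mu kd-\int_{t_-}^t\varrho,\qquad
  J(\mu)\ge-C\iota-C\mu kd-\int_{t_-}^t(t-s)\varrho(s)\dd s .
\end{equation}

\emph{Step 2: the drag.} Since $\bar v$ is decreasing,
$(v_m-v)_+\le|W|+C(\|\xi\|_\infty+|\tB|)$. The last bracket is at most
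$C\min(1,Z)$, and $p\le C+|\pi|$. By \eqref{eq:clos} and \eqref{eq:rule2},
\[
  \int\delta\eps p\,(v_m-v)_+^2\le C\min(1,\Dc).
\]
The Cauchy--Schwarz inequality then gives, where $\mu(s)>0$,
\begin{equation}\label{eq:rho}
  \varrho(s)^2\le C\delta\bigl(\mu(s)+\sqrt{\mu(s)}\,\|\pi(s)\|\bigr)
  \min\bigl(1,\Dc(s)\bigr).
\end{equation}
In particular $\varrho\le C\delta^{1/4}$, which proves the first claim.

Now take $\mu=m_*$ and $Y\triangleq m_*+\int_{t_-}^t|\tj|$, so that
$\delta^{2/3}Y^2\le C\hat\Dc(t)$. We have $\mu(s)\le Y-f(t-s)$. Thus $\mu(s)>0$
implies $\mu(s)\le Y$ and $t-s\le\min(T_0,Y/f)$. By \eqref{eq:rho},
\[
  (t-s)\varrho(s)\le C\bigl(\delta Y^2+\delta Y\|\pi(s)\|\bigr)^{1/2}\Dc(s)^{1/2}
  \le C\delta^{1/12}\bigl(\hat\Dc(t)+\Dc(s)\bigr).
\]
Since $m_*kd\le Ck\Dc$ by \eqref{eq:rule1}, the second claim follows from
\eqref{eq:IJ}.
\end{proof}

\subsection{Large void volumes}

The term $\delta N$ of $\Dc_1$ controls only $\delta\zeta^2$, which is the size
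of several error terms. The next lemma improves this. The interface dissipates
energy, and when it stands on a void, this energy has to be brought to it through
the stress. A stress in the top layer in turn produces lag.

\begin{lemma}[Dissipation of the void volume]\label{lem:zeta}
There is a functional $\Vc_2$ with $|\Vc_2|\le C\zeta^2$ and a constant
$K_2\in(0,C]$ such that
\[
  \dot\Vc_2\le-c\sqrt\delta\,\zeta^2+K_2J_*+C\Dc .
\]
\end{lemma}

\begin{proof}
Let $\chi\triangleq(\zeta/\Delta-m)_+$. It vanishes at the outlet by
\eqref{eq:abs}. Where $\chi>0$, we have $D\chi=-f_*$ with
$f_*\triangleq j-\dot\zeta/\Delta$. By \eqref{eq:kin}, \eqref{eq:rule1} and
\eqref{eq:rule2},
\begin{equation}\label{eq:fstar}
  |f_*-f|\sqrt N\le C\Dc,\qquad(f_*)_-\le C|f_*-f|^2\le C\Dc .
\end{equation}
We also use $|g|\le C+|W|$ and $|x|\le C$.

\emph{Energy.} Let $\Lambda_1\triangleq\int\chi^2\eps(\frac12g^2+e)$, and apply
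Lemma~\ref{lem:frame} with $U=v_m+v_0$. Since $r=(\Rc-\gamma)(v_0-g)$, the
right-hand side is $\eps g(-\gamma g+r+\dot v_m)\le C\eps(k^2+\delta p)$. By
\eqref{eq:RH} and \eqref{eq:clos}, the flux entering at the interface is
\[
  j\bigl(\tfrac12(g^+)^2+e^+\bigr)-p^+g^+
  =\tfrac12j(g^-)^2-j\bigl(\tfrac12p^+\Delta_s-e^+\bigr)
  \le Ck^2j-cj^3\le-c+C\tj^{\,2}.
\]
The derivatives of the weight contribute
$-2f_*\int\chi\eps(\frac12g^2+e)+2\int\eps\chi pg$. Therefore
\[
  \dot\Lambda_1\le-c\,(\zeta)_+^2+C\Dc+C\int\eps\chi p\,(1+|W|).
\]
With $\sqrt\delta\,|W|\le1+\delta W^2$ and \eqref{eq:xi}, this yields
\begin{equation}\label{eq:L1}
  \sqrt\delta\,\dot\Lambda_1\le-c\sqrt\delta\,\zeta^2+C\Dc+C\int\eps\chi p .
\end{equation}

\emph{Momentum.} Let $\varphi$ solve $f\varphi'(s)+\gamma\varphi(s)=s$,
$\varphi(0)=0$. Then $\varphi'(s)=(1-e^{-\gamma s/f})/\gamma\asymp s$ for bounded
$s\ge0$. Let $\Lambda_2\triangleq\int\eps\bigl(\varphi(\chi)g+\chi x\bigr)$. By
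\eqref{eq:g} and \eqref{eq:free},
\[
  \dot\Lambda_2=\int\eps\bigl(\varphi'(\chi)p+\varphi(\chi)r\bigr)
  +(f-f_*)\int\eps\varphi'(\chi)g-f_*J_*+O\bigl(k(1+j)d\,\zeta^2\bigr).
\]
The second integral and $J_*$ are $O(|\zeta|)$, and
$|\varphi(\chi)r|\le C\delta\chi p+C\delta pW^2$. With \eqref{eq:fstar} and
\eqref{eq:rule1},
\begin{equation}\label{eq:L2}
  \dot\Lambda_2\ge c\int\eps\chi p-fJ_*-C\Dc .
\end{equation}
By \eqref{eq:L1} and \eqref{eq:L2}, the functional
$\Vc_2\triangleq\sqrt\delta\,\Lambda_1-C_1\Lambda_2$ has the stated properties
when the constant $C_1$ is large enough.
\end{proof}

\section{The closed loop}
\label{sec:loop}

\subsection{The complete Lyapunov functional}

It remains to dissipate the mass error. Let
$\Vc_3\triangleq\Gamma(k'\tM)/k'$. In \eqref{eq:mass} we have
$q=a/\bar\tau(B^*)+O(\delta|\tB|)$, so $\Gamma(q)\le C\Dc_b+C\vartheta\Dc$ by
\eqref{eq:a} and \eqref{eq:rule2}. By convexity,
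\[
  \dot\Vc_3=\Gamma'(k'\tM)\,(q-k'\tM)\le\Gamma(q)-\Gamma(k'\tM).
\]
Since $\Gamma(\dot M)\le2\Gamma(q)+2\Gamma(k'\tM)$, it follows that
\begin{equation}\label{eq:V3}
  \dot\Vc_3\le-c\bigl(\Gamma(k\tM)+\Gamma(\dot M)\bigr)+C\Dc_b+C\vartheta\Dc .
\end{equation}
For a small constant $c_3>0$, independent of $\vartheta$, we set
\[
  \Vc\triangleq\Vc_1+\delta^{1/6}\Vc_2+c_3\Vc_3,\qquad
  \Dc_2\triangleq\Dc_1+\delta^{2/3}\zeta^2+\Gamma(k\tM)+\Gamma(\dot M).
\]

\begin{proposition}[Lyapunov inequality]\label{prop:lyap}
For $t\ge t_1\ge t_0$,
\begin{gather}
  \dot\Vc\le-c\,\Dc_2+C\vartheta\hat\Dc+C\iota,\label{eq:lyap}\\
  c\,(N+\Vc_3)-C\iota\le\Vc\le C(N+\Vc_3).\label{eq:coerc}
\end{gather}
\end{proposition}

\begin{proof}
Add \eqref{eq:diss}, $\delta^{1/6}$ times the inequality of Lemma~\ref{lem:zeta},
and $c_3$ times \eqref{eq:V3}. Choose $c_3$ so that the term $c_3C\Dc_b$ is
absorbed by $-c\,\Dc_1$. The coefficient $-K_1+\delta^{1/6}K_2$ of $J_*$ is
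negative, and $(a_0)_+\le\min(C,\Dc)$. Lemma~\ref{lem:lag} then gives
\eqref{eq:lyap}.

The upper bound in \eqref{eq:coerc} follows from \eqref{eq:xi}. So does the lower
bound when $\zeta\le\zeta_0$, for a small constant $\zeta_0>0$. Let
$\zeta\ge\zeta_0$, and let $\chi$ be as in Lemma~\ref{lem:zeta}. Where $\chi>0$,
\eqref{eq:W} and \eqref{eq:x} give
$-W=g+\gamma x-v_0+\gamma\Delta\chi+O(\delta)$. We integrate the inequality
$\frac12W^2\ge-\gamma\Delta\chi W-\frac12(\gamma\Delta\chi)^2$ against $\eps$:
\[
  \int\tfrac12\eps W^2\ge\gamma\Delta\int_0^{m_*}(I+\gamma J)\dd\mu
  -\frac{K\zeta^2}{2\Delta}+\frac{\gamma^2\zeta^3}{6\Delta}-C\delta .
\]
By \eqref{eq:exp} and \eqref{eq:moment},
\[
  \int\bar p\,\nu\ge f_0v_0\zeta+\frac{K\zeta^2}{2\Delta}+KJ_*-C\sqrt\delta .
\]
Adding these and using Lemma~\ref{lem:lag}, we get
$\Vc_1+\delta^{1/6}\Vc_2\ge f_0v_0\zeta_0-C\vartheta-C\iota$. This is at least
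$cN-C\iota$, since $N\le C$.
\end{proof}

\subsection{Global exponential stability}

Recall the errors $\Ec$ and $\Xc$ of \eqref{eq:error}, and let
\[
  \Ec_0\triangleq\Ec(0)+\min\bigl\{\sqrt{\Ec(0)},\ \Ec(0)/\delta\bigr\}.
\]

\begin{theorem}[Global stabilization]\label{thm:main}
Let Assumptions~\ref{ass:clos} and~\ref{ass:stiff} hold. There are a constant
$c>0$, depending only on the fixed data, and a constant $C_k$, depending also on
$k$ but not on $\delta$, with the following properties. Let $T>0$, and let $y$ be
any entropy solution on $[0,T]$ with the feedback \eqref{eq:feedback}.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=2pt]
\item \emph{(Exponential stability.)} For every $t\in[0,T]$,
\[
  \Ec(t)+\|y(t,\cdot)-y^*\|_{L^1(0,z_b)}^2\le C_k\,e^{-c\delta t}\,\Ec_0 .
\]
\item \emph{(Uniform regulation of the mass.)}
$\displaystyle\int_0^T|M(t)-M^*|^2\dd t\le C_k\,\Ec_0$.
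\item \emph{(Uniform rate for a bed in contact.)} If $\eps\ge\eps_c$ below the
interface for all $t\in[t_c,T]$, then on this interval
\[
  \Ec(t)+\|y(t,\cdot)-y^*\|_{L^1(0,z_b)}^2\le C_k\,e^{-ck(t-t_c)}\,\Ec_0 .
\]
\end{enumerate}
\end{theorem}

Since $\Ec_0\le2\Ec(0)/\delta$, item (i) is a global exponential stability
estimate in the usual form, and it includes the level error $|z_s-z_s^*|$. Since
also $\Ec_0\le\Ec(0)+\sqrt{\Ec(0)}$, small errors stay small uniformly in the
stiffness. Item (iii) allows shocks of any strength inside the bed.

\begin{proof}
We integrate \eqref{eq:lyap} against an exponential, and then go back from $t_0$
to $0$ with Lemma~\ref{lem:abs}. Let
\[
  \Nc(t)\triangleq N(t)+\Vc_3(t)+\int_{t-T_0}^t\Gamma(\dot M).
\]
By \eqref{eq:equiv}, $\Xc\le C_k\Nc$ and $\Nc(0)\le C\Ec_0$.

\paragraph*{Items (i) and (ii).} By Jensen's inequality,
\[
  \Gamma(d(t))\le C\Bigl(\Gamma(\dot M(t))+\int_{t-T_0}^t\Gamma(\dot M)
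  +j\,\Gamma\bigl(\dot M(\alpha(t))\bigr)\Bigr).
\]
Fubini's theorem and the change of variables \eqref{eq:alpha} therefore give, for
$0\le\beta\le1$,
\begin{equation}\label{eq:memory}
  \int_{t_1}^te^{\beta(s-t_1)}\hat\Dc\dd s
  \le C\int_{t_1}^te^{\beta(s-t_1)}\Dc_2\dd s+C\Nc(t_1).
\end{equation}
By \eqref{eq:coerc} and $\delta\le k$, we have $\delta\Vc\le C\Dc_2$. Take
$\beta=c\delta$ with $c$ small, multiply \eqref{eq:lyap} by $e^{\beta(t-t_1)}$
and integrate. By \eqref{eq:memory}, the term $C\vartheta\hat\Dc$ is absorbed.
With \eqref{eq:coerc}, we obtain
\begin{equation}\label{eq:decay}
  e^{\beta(t-t_1)}\Nc(t)+\int_{t_1}^te^{\beta(s-t_1)}\Dc_2\dd s\le C\Nc(t_1),
  \qquad t_0\le t_1\le t\le T .
\end{equation}
Since $\tM^2\le C_k\Dc_2$, this proves (i) and (ii) when $t_0=0$.

Otherwise $\Ec(0)\ge c$. For every $\beta\le ck$, Lemma~\ref{lem:abs} then gives
\begin{equation}\label{eq:early}
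  e^{\beta t_0}\le C\Ec(0),\qquad t_0\le C_k\Ec(0),\qquad
  \Xc(t)\le Ce^{-\beta t}\Ec(0)\quad\text{for }t\le t_0 .
\end{equation}
This settles the times $t\le t_0$, since $|\tM|\le z_b$. For later times, use
\eqref{eq:decay} with $t_1=t_0$, together with $\Nc(t_0)\le C$.

\paragraph*{Item (iii).} Let $t_1=\max(t_0,t_c)$. For $t\ge t_1$ we have $\nu=0$,
so $\|\xi\|_\infty\le C\delta\|\pi\|$. Let $\Vc_4\triangleq\int\eps W\xi=O(N)$.
By the momentum identity \eqref{eq:momW} of Appendix~\ref{app:diss},
\[
  \dot\Vc_4=\zeta\,(jW+\pi)^++\int\eps S\xi+\int\eps W\,D\xi-\int\eps\pi\theta .
\]
With \eqref{eq:kin}, \eqref{eq:force}, \eqref{eq:rule1} and \eqref{eq:rule2},
this gives $\dot\Vc_4\le-\frac12\int\eps W^2+C\Dc$. For a small constant $c_4$,
the functional $\Vc+c_4\Vc_4$ thus satisfies \eqref{eq:coerc}. It satisfies
\eqref{eq:lyap} with the additional term $-\frac12c_4\int\eps W^2$ and with
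$\vartheta+c_4$ in place of $\vartheta$. Moreover, since $\nu=0$,
\[
  k\,(N+\Vc_3)\le C\Bigl(\Dc_2+\int\eps W^2\Bigr).
\]
The argument above therefore gives \eqref{eq:decay} from this $t_1$ with
$\beta=ck$. We conclude with $\Nc(t_1)\le C\Nc(t_0)$, $t_1\le t_0+t_c$ and, if
$t_0>0$, \eqref{eq:early}.
\end{proof}

\section{An example}
\label{sec:example}

The laboratory settler of \cite{AABV} has, for $\eps\ge\eps_c$, the closures
\[
  \sigma_e(\eps)=\frac{\sigma_0}{\rho_s}\Bigl(\frac{\eps^{5}}{\eps_c^{5}}-1\Bigr),
  \qquad\Rc(\eps)=\gamma\,\frac{\eps(1-\eps_c)}{(1-\eps)\eps_c}.
\]
They satisfy Assumption~\ref{ass:clos} for every $\epsm\in(\eps_c,1)$, with
$\delta=\rho_s/(5\sigma_0\eps_c)$. For every target level and every small gain,
Theorem~\ref{thm:main} therefore applies once $\sigma_0$ is large enough. We have
not computed $\vartheta_0$, and we make no claim about the particular value of
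$\sigma_0$ used in \cite{AABV}.

By \eqref{eq:exp}, the contact margin under the stationary interface is
\[
  \eps^*(z_s^{*+})-\eps_c=\eps_c^2f_0v_0\,\delta+O(\delta^2).
\]
With the parameters of \cite{AABV}, the leading term is $1.5\times10^{-7}$, the
value found there. Now loosen the stationary bed: multiply its solid fraction by
$1-h$, keep its velocity, and keep the inlet state above $z_0=z_s^*$. For
$C\delta\le h<1$ no particles are in contact, so this initial state is outside
the class of \cite{AABV}. Its error is $\Ec(0)\le Ch$. Every entropy solution
starting from it therefore satisfies
\[
  |z_s(t)-z_s^*|+\|y(t,\cdot)-y^*\|_{L^1}\le C_k\,h^{1/4}e^{-c\delta t},
\]
with a prefactor that does not depend on the contact margin.

\section{Conclusion}
\label{sec:conclusion}

For a sufficiently stiff bed, the stationary profile attracts all entropy
solutions of the nonlinear closed loop exponentially fast. In particular, this
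class contains no other steady state and no periodic regime. The thin contact
margin of a stiff bed does not limit the region of attraction, and neither phase
separation nor kinematic admissibility has to be preserved. The feedback needs
only the total mass, and it stays within $kz_b$ of $v_m^*$, so it respects the
constraint $v_m\ge0$.

Three questions remain. The first is the global existence of solutions in the
class of Definition~\ref{def:sol}. The second is the rate. For solutions that
keep opening voids we prove only the rate $c\delta$, which has the order of the
open-loop pole found in \cite{AABV}, and we do not know whether the rate $ck$
holds for them. The third is the case of soft beds, where the variation of the
drag across the bed is no longer a perturbation.

\appendix

\section{Construction of the stationary profile}
\label{app:steady}

Extend $\Theta$ to negative arguments as a $C^2$ function, and $\Rc(1/\Theta)$ as
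a $C^1$ function. With $v_m^*=f\tin-v_0$, the differential equation in
\eqref{eq:steady} reads
\[
  \bigl(1+f^2\delta\,\Theta'(\delta\bar p)\bigr)\bar p'
  =K-\bar\Rc\,\bigl(f\Theta(\delta\bar p)-v_m^*\bigr).
\]
For $\delta$ near $0$, its solution on $[0,z_b]$ is a $C^1$ function of
$(\bar p(0),f,\delta)$. The unknowns $(\bar p(0),f,B^*)$ must satisfy
\[
  \bar p(0)=f^2\bigl(\tin-\bar\tau(0)\bigr),\qquad
  f\bigl(\tin-\bar\tau(B^*)\bigr)=v_0,\qquad\int_0^{B^*}\bar\tau=z_b-z_s^* .
\]
At $\delta=0$ these equations become $\bar p(0)=f^2\Delta$, $f\Delta=v_0$ and
$\tau_cB^*=z_b-z_s^*$. Their Jacobian is invertible, and their solution gives
$\bar p=f_0v_0+Km$. The implicit function theorem yields \eqref{eq:steady} and
\eqref{eq:exp}.

For \eqref{eq:crit}, let $\bar g\triangleq f(\tin-\bar\tau)=v_m^*+v_0-\bar v$.
Then $\bar g=v_0+O(\delta)$ and $\bar g'=\delta fK+O(\delta^2)$. By
\eqref{eq:steady},
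\[
  \bar p'-f\bar g'=\gamma\bar g-(\bar\Rc-\gamma)(v_0-\bar g)
  =\gamma\bar g+O(\delta^2),\qquad\bar p(0)=f\bar g(0).
\]
Hence $\bar p=f\bar g+\gamma\int_0^m\bar g+O(\delta^2)$, and
$\gamma\bar p-f\bar p'=\gamma^2\int_0^m\bar g-f^2\bar g'+O(\delta^2)$. This is
\eqref{eq:crit}. \qed

\section{Proof of the dissipation inequality}
\label{app:diss}

Let $S\triangleq G-DV-\bar p'$. By \eqref{eq:steady} and \eqref{eq:W},
\[
  S=-\Rc\,(W+\gamma\xi)-(\Rc-\bar\Rc)(\bar v-v_m^*)-\tj\,\bar v'-\dot v_m
  -\gamma D\xi .
\]
With \eqref{eq:kin}, this gives
\begin{equation}\label{eq:S}
  S=-(\Rc-\gamma)(W+\gamma\xi)+\gamma a+O\bigl(kd+\delta Z+\delta^2|\pi|\bigr).
\end{equation}
Since $\partial_z\bar p=\eps\bar p'$, the first line of Lemma~\ref{lem:frame}
reads
\begin{equation}\label{eq:momW}
  \partial_t(\eps W)+\partial_z(\eps vW+\pi)=\eps S .
\end{equation}
The enthalpy $\bar h\triangleq\bar e+\bar p\bar\tau$ satisfies
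$\bar h'=\bar\tau\bar p'$, so
\[
  \partial_t(\bar p-\eps\bar h)+\partial_z(\bar pV-\eps v\bar h)
  =j\bar p'(1-\eps\bar\tau)-\eps W\bar p'+\bar p\,\partial_zV .
\]
Adding the second line of Lemma~\ref{lem:frame} with $U=V$, we get
\[
  \partial_t\Hc+\partial_z(v\Hc+\pi W)
  \le\eps WS-\pi\,\partial_zV+j\bar p'(1-\eps\bar\tau).
\]
In vacuum the flux equals $\bar pV$, whatever value is given to $v$. With the
weight $\omega\triangleq e^{-\kappa m}=1+O(\delta)$, we obtain
\begin{equation}\label{eq:split}
  \frac{\dd}{\dd t}\int\omega\Hc\le\int\omega\,\mathcal I+\Phi_s-\omega_b\Phi_b,
\end{equation}
where
\begin{gather*}
  \mathcal I=\eps WS-\pi\,\partial_zV+j\bar p'(1-\eps\bar\tau)-\kappa j\Hc
  -\kappa\eps\pi W,\\
  \Phi_s=\bigl(j(\tfrac12W^2+e_r)+\pi W\bigr)^+,\qquad\Phi_b=(v\Hc+\pi W)_b .
\end{gather*}
No void term appears in $\Phi_s$: by Theorem~\ref{thm:front}, either $\nu^+=0$ or
$v^+=\dot z_s$. Below, every remainder written as $C\vartheta\Dc$ is estimated by
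\eqref{eq:xi} and \eqref{eq:a}--\eqref{eq:rule2}.

\paragraph*{Volume.} We have $\partial_zV=\eps\bar v'-\gamma(\nu+\eps\theta)$ and
$\pi\nu=-\bar p\nu$. By Taylor's formula for $\Theta$,
\[
  f\bar p'\theta-\pi\bar v'
  =f\bar p'\bigl(\theta-\delta\,\Theta'(\delta\bar p)\pi\bigr)=O(\delta^2\pi^2).
\]
Also $-(\Rc-\gamma)W(W+\gamma\xi)\le-\frac12(\Rc-\gamma)W^2+C\delta p\xi^2$. With
$j=f+\tj$ and \eqref{eq:S},
\begin{multline}\label{eq:I}
  \mathcal I\le-(\gamma\bar p-f\bar p'+\kappa f\bar p)\,\nu+\eps\mathcal Q
  +\tj\bigl[\bar p'(1-\eps\bar\tau)-\kappa\Hc\bigr]+\gamma a\,\eps W\\
  +C\eps\bigl[\delta^2\pi^2+\delta p\xi^2+|W|(kd+\delta Z+\delta^2|\pi|)\bigr],
\end{multline}
where
$\mathcal Q\triangleq\gamma\pi\theta-\kappa\pi W-\frac12(\kappa f+\Rc-\gamma)W^2$.

Since $\kappa f\bar p\ge\frac32\delta f^3K-C\delta^2$, \eqref{eq:crit} gives
\[
  \omega\,(\gamma\bar p-f\bar p'+\kappa f\bar p)\ge K_1m+c\delta,\qquad
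  K_1\triangleq(1-C\delta)\gamma K .
\]
Next we show that
\begin{equation}\label{eq:Q}
  \mathcal Q\le-c\delta\,(\pi^2+W^2+pW^2).
\end{equation}
Since $\Theta'(0)=-1$, there is $c_*>0$ such that
$\pi\theta\le-\frac78\delta\pi^2$ for $\delta p\le c_*$. In that range,
\[
  \mathcal Q\le-\gamma\delta\bigl(\tfrac78\pi^2+\tfrac32f\pi W+\tfrac34f^2W^2\bigr)
  -\tfrac12(\Rc-\gamma)W^2,
\]
and the quadratic form is positive definite because $\frac94<\frac{21}8$. For
$\delta p\ge c_*$ we have $\Rc-\gamma\ge c$, so
$\kappa|\pi W|\le\frac14(\Rc-\gamma)W^2+C\delta^2\pi^2$, while
$\pi\theta\le-c\delta\pi^2$. This proves \eqref{eq:Q}.

Against $\omega$, the third term of \eqref{eq:I} integrates to
$K\tj\zeta+O(\delta|\tj|\sqrt N)$, and the fourth to
$\gamma a\Pc+O(\delta|a|\sqrt N)$. In the last term,
$\delta\int\eps p\xi^2\le C\delta Z(Z+\|\pi\|)$. Altogether,
\begin{equation}\label{eq:vol}
  \int\omega\,\mathcal I\le-c\delta\Bigl(N+\|\pi\|^2+\int\eps pW^2\Bigr)
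  -K_1\Mc+K\tj\zeta+\gamma a\Pc+C\vartheta\Dc .
\end{equation}

\paragraph*{Interface.} Here $\pi$, $\theta$ and $e_r$ are traces below the
interface. Let $w\triangleq W^++\gamma\zeta$. By \eqref{eq:RH} and
\eqref{eq:steady},
\begin{equation}\label{eq:w}
  w=f\bar\Delta-j\Delta_s-g^-,\qquad\pi=j^2\Delta_s-f^2\bar\Delta,\qquad
  jw+\pi=f\bar\Delta\,\tj-jg^- .
\end{equation}
Expanding the square gives
\[
  \Phi_s=\Phi_0-\gamma\zeta(jw+\pi)+\tfrac12\gamma^2j\zeta^2,\qquad
  \Phi_0\triangleq-\tfrac12jw^2+w(jw+\pi)+je_r .
\]
We claim that $\Phi_0\le-c\tj^{\,2}+Ck^2d^2$. For $j\ge1$ we have
$w=-j\Delta_s+O(1)$, and $e_r\le\frac12j^2\Delta_s(\tau_c-\hat\tau^+)+C$ by
\eqref{eq:clos}. Hence
\[
  \Phi_0\le-\tfrac12j^3\Delta_s(\tau^--\tau_c)+Cj^2,
\]
which proves the claim for $j$ larger than some constant $j_1$. For $j\le j_1$,
insert $\Delta_s=\bar\Delta+(\tau^--\tin)-\theta$ in \eqref{eq:w}. This gives
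first $|\pi|\le C(|\tj|+kd)$, and then $w=-\bar\Delta\tj+O(kd+\delta|\tj|)$. Thus
$\Phi_0\le w(jw+\pi)+je_r\le-c\tj^{\,2}+Ck^2d^2$, as claimed.

Now $\gamma f\bar\Delta=K+O(\delta)$ and $\gamma^2f=K_1/\Delta+O(\delta)$. In the
last term of $\Phi_s$, write $j=f+\tj$ and express $\tj$ by \eqref{eq:kin}. We get
\begin{equation}\label{eq:front}
  \Phi_s\le-c\tj^{\,2}-K\tj\zeta+K_1\frac{\zeta^2}{2\Delta}
  +\frac{\gamma^2\zeta^2}{2\Delta}(\dot\zeta+a)+C\vartheta\Dc .
\end{equation}
The terms $\pm K\tj\zeta$ in \eqref{eq:vol} and \eqref{eq:front} cancel. We also
record that, by \eqref{eq:w} and \eqref{eq:S},
\begin{equation}\label{eq:force}
  |(jW+\pi)^+|+\int\eps|S|\le C\bigl(Z+\sqrt\Dc\bigr).
\end{equation}

\paragraph*{Bottom boundary.} At the outlet,
$W_b-\ell=v_m^*-\bar v(B)=O(\delta Z)$. Since $p_b\ell=0$ and
$(v\nu)_b=a_0+\ell$,
\[
  \Phi_b=f_b\bigl(\tfrac12W^2+e_r\bigr)_b+\bar p(B)\,a_0+\pi_b(W_b-\ell).
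\]
With \eqref{eq:a}, this gives
\begin{equation}\label{eq:bottom}
  \omega_b\Phi_b\ge\bar p(B)(a_0)_++cf_b(\ell^2+\delta\pi_b^2)-C\vartheta\Dc .
\end{equation}
If $f_b\le\frac12\eps_cv_m$, then $p_b=0$ and $a_0\ge\frac12v_m$. Hence, in all
cases,
\begin{equation}\label{eq:Db}
  \Dc_b\le C\bigl((a_0)_++f_b(\ell^2+\delta\pi_b^2)\bigr).
\end{equation}

\paragraph*{The terms in $a$.} In \eqref{eq:vol} and \eqref{eq:front} these add
up to $a\mathcal A$, with
\[
  \mathcal A\triangleq\gamma\Pc+\frac{\gamma^2\zeta^2}{2\Delta}=O(\sqrt N).
\]
We have $\theta_b=-\delta\pi_b+O(\delta^2|\pi_b|+\delta^2\pi_b^2)$ and
$f_b=f+O(k+\delta+|a|)$. By \eqref{eq:a},
\[
  a=(a_0)_+-f\delta\pi_b+O\bigl(\vartheta\delta|\pi_b|+\sqrt\delta\,\Dc_b\bigr).
\]
Integrating \eqref{eq:momW} over the bed and using \eqref{eq:force} gives
$\dot\Pc=-\pi_b+O(Z+\sqrt\Dc)$. Therefore
\begin{equation}\label{eq:aA}
  a\mathcal A\le(a_0)_+\mathcal A+\gamma f\delta\,\Pc\dot\Pc+C\vartheta\Dc .
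\end{equation}
Moreover $W=v_0-g-\gamma\xi+O(\delta)$ and
$\int\eps\xi=\int m(1-\eps\bar\tau)=\Mc+O(\sqrt\delta)$, so that
$\Pc=v_0B-I(B)-\gamma\Mc+O(\sqrt\delta)$. By \eqref{eq:exp} and
\eqref{eq:moment},
\begin{equation}\label{eq:margin}
  \bar p(B)-\mathcal A\ge f_0v_0+\gamma\bigl(I(B)+\gamma J_*\bigr)-C\sqrt\delta .
\end{equation}

\paragraph*{Conclusion.} Insert \eqref{eq:vol}, \eqref{eq:front},
\eqref{eq:bottom} and \eqref{eq:aA} in \eqref{eq:split}. The terms in
$\zeta^2\dot\zeta$ and $\Pc\dot\Pc$ cancel the derivatives of the last two terms
of \eqref{eq:V1}. What is left is
\begin{multline*}
  \dot\Vc_1\le-c\delta\Bigl(N+\|\pi\|^2+\int\eps pW^2\Bigr)-c\tj^{\,2}
  -cf_b(\ell^2+\delta\pi_b^2)\\
  -K_1\Bigl(\Mc-\frac{\zeta^2}{2\Delta}\Bigr)
  -(a_0)_+\bigl(\bar p(B)-\mathcal A\bigr)+C\vartheta\Dc .
\end{multline*}
Now \eqref{eq:moment}, \eqref{eq:margin} and \eqref{eq:Db} give \eqref{eq:diss}.
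\qed

\section{Proof of the interface theorem}
\label{app:front}

We first give a criterion for $y$ to equal the free flow above a curve. We then
take the deepest such curve, and show that it moves with the particles wherever
it is not a shock. In this appendix only, the constants may depend on $\delta$
and on $\|v\|_\infty$.

\paragraph*{Step 1: a uniqueness criterion.} Let
$\psi\triangleq\int_0^z(\eps-\eps_f)$. The two flows have the same inlet flux, so
\[
  D\psi=-\eps_f(v-v_f),\qquad\partial_t\psi+v_f\partial_z\psi=-\eps(v-v_f).
\]
Apply Lemma~\ref{lem:frame} with $U=v_f+A\psi$. Where $p>0$ we have
$\eps-\eps_f\ge c$, so for a large constant $A$,
\[
  -p\,\partial_zU=-p\bigl(\partial_zv_f+A(\eps-\eps_f)\bigr)\le0 .
\]
The equation $\partial_tv_f+v_f\partial_zv_f=K-\gamma(v_f-v_m)$ gives
$|G-DU|\le C(|v-v_f|+p)$. Also $p^2\le C\eps e$, and $\eps\ge\eps_c$ where $p>0$.
Hence the pair
\[
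  \mathcal K\triangleq\eps\eta_U+\psi^2,\qquad
  \mathcal F\triangleq\eps v\eta_U+p(v-U)+v_f\psi^2
\]
satisfies $\partial_t\mathcal K+\partial_z\mathcal F\le C\mathcal K$, and there
is a constant $\Lambda$ such that
\begin{equation}\label{eq:speed}
  |\mathcal F|\le\Lambda\mathcal K\ \text{ everywhere},\qquad
  \mathcal F\ge\min(v,v_f)\,\mathcal K\ \text{ where }0<\eps\le\eps_c .
\end{equation}
The flux $\mathcal F$ vanishes at the inlet. Let $s:[0,T]\to[0,z_b]$ be a
Lipschitz curve with $s(0)=z_0$, and suppose that the traces above it satisfy
\begin{equation}\label{eq:crit2}
  \mathcal F\ge\dot s\,\mathcal K\qquad\text{for almost every $t$ with }s(t)>0 .
\end{equation}
Gr\"onwall's lemma then gives $\int_0^{s(t)}\mathcal K=0$. Thus $\psi=0$ and
$y=y_f$ above $s$.

\paragraph*{Step 2: the deepest curve.} Let $\mathcal S$ be the set of Lipschitz
curves $s:[0,T]\to[0,z_b]$ such that $s(0)=z_0$,
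$-\Lambda\le\dot s\le v_f(t,s)$, and $y=y_f$ above $s$. By Step~1 it contains
$(z_0-\Lambda t)_+$. It is compact for uniform convergence, and the maximum of
two of its elements belongs to it. A maximizer $z_s$ of $\int_0^Ts\dd t$ over
$\mathcal S$ is therefore its largest element.

\paragraph*{Step 3: the curve is a shock or a particle path.} Let $\mathcal B$ be
the set of times at which
\[
  z_s<z_b,\qquad\dot z_s<v_f(t,z_s),\qquad0<\eps^+<\eps_c,\qquad v^+=v_f(t,z_s).
\]
Suppose that $\mathcal B$ has positive measure. By Definition~\ref{def:sol}(ii),
there are $h>0$ and a subset $\mathcal B_h$ of positive measure on which
$z_s+h<z_b$ and
\[
  0<\eps\le\eps_c,\qquad\min(v,v_f)\ge\dot z_s+h
  \qquad\text{for almost every }z\in(z_s,z_s+h).
\]
Let $t'\in(0,T)$ be a density point of $\mathcal B_h$. Define a curve $s$ by
$s=z_s$ up to $t'$ and, on an interval $[t',t'']$, by
\[
  \dot s=\dot z_s+h\ \text{ on }\mathcal B_h,\qquad
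  \dot s=-\Lambda\ \text{ elsewhere}.
\]
If $t''-t'$ is small, then $0<s-z_s<h$ on $(t',t'']$. After $t''$, let $s$ move
at the speed $-\Lambda$ until it meets $z_s$, and then follow $z_s$. By
\eqref{eq:speed}, this curve satisfies \eqref{eq:crit2}; where $s=z_s$, both
sides vanish. It also satisfies $-\Lambda\le\dot s\le v_f(t,s)$. So
$s\in\mathcal S$, which contradicts Step~2. Hence $\mathcal B$ is a null set.

At almost every time with $z_s=0$, we have $\dot z_s=0$ and the trace below the
curve is the inlet state. Such times belong to $\mathcal B$, so $z_s>0$ almost
everywhere. Where $0<z_s<z_b$, the Rankine--Hugoniot relations hold for the
traces at almost every time, and $j\ge0$ because $\dot z_s\le v_f=v^-$. If $j>0$,
they give $\eps^+>0$ and
\[
  v^+=v^--j(\tau^--1/\eps^+),\qquad p^+=j^2(\tau^--1/\eps^+).
\]
In that case $p^+=0$ would mean $y^+=y^-$, hence $t\in\mathcal B$. Therefore
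$\eps^+>\eps_c$ for almost every such time. \qed

\begin{thebibliography}{99}\small

\bibitem{AABV} M.~O. Amirat, V.~Andrieu, M.~Bajodek and C.~Valentin.
Boundary stabilization of a moving interface in a $2\times2$ weakly hyperbolic
system of balance laws: application to continuous sedimentation.
arXiv:2610.41632, 2026.

\bibitem{ABP} F.~Ancona, R.~Bianchini and C.~Perrin.
Hard-congestion limit of the $p$-system in the BV setting.
arXiv:2211.08767, 2022.

\bibitem{BCH} G.~Bastin, J.-M. Coron and A.~Hayat.
Global boundary stabilization of 1d systems of scalar conservation laws.
arXiv:2604.05054, 2026.

\bibitem{BCHS} G.~Bastin, J.-M. Coron, A.~Hayat and P.~Shang.
Boundary feedback stabilization of hydraulic jumps.
\emph{IFAC J. Syst. Control}, 7:100026, 2019.

\bibitem{BBDF} F.~Betancourt, R.~B\"urger, S.~Diehl and S.~Far{\aa}s.
Modelling and controlling clarifier-thickeners fed by suspensions with
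time-dependent properties. \emph{Minerals Engineering}, 62:91--101, 2014.

\bibitem{CDSY} M.~Cao, M.~Diagne, P.~Shang and L.~Yu.
Exponential stabilization of moving shockwave in ARZ traffic model via boundary
control: explicit gains and arbitrary decay rate. arXiv:2604.01382, 2026.

\bibitem{CAB} J.-M. Coron, B.~d'Andr\'ea-Novel and G.~Bastin.
A strict Lyapunov function for boundary control of hyperbolic systems of
conservation laws. \emph{IEEE Trans. Automat. Control}, 52:2--11, 2007.

\bibitem{CEGGP} J.-M. Coron, S.~Ervedoza, S.~S. Ghoshal, O.~Glass and
V.~Perrollaz. Dissipative boundary conditions for $2\times2$ hyperbolic systems
of conservation laws for entropy solutions in BV.
\emph{J. Differential Equations}, 262:1--30, 2017.

\bibitem{Daf} C.~M. Dafermos. The second law of thermodynamics and stability.
\emph{Arch. Ration. Mech. Anal.}, 70:167--179, 1979.

\bibitem{Diehl} S.~Diehl. A regulator for continuous sedimentation in ideal
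clarifier-thickener units. \emph{J. Engrg. Math.}, 60:265--291, 2008.

\bibitem{DiP} R.~J. DiPerna. Uniqueness of solutions to hyperbolic conservation
laws. \emph{Indiana Univ. Math. J.}, 28:137--188, 1979.

\bibitem{DL} F.~Dubois and P.~LeFloch. Boundary conditions for nonlinear
hyperbolic systems of conservation laws.
\emph{J. Differential Equations}, 71:93--122, 1988.

\bibitem{KMOV} M.-J. Kang, J.~Meng, H.~Oh and A.~F. Vasseur.
Weak-BV stability of inflow and outflow problems for the isentropic Euler system.
arXiv:2610.03236, 2026.

\bibitem{KV} M.-J. Kang and A.~F. Vasseur. Criteria on contractions for entropic
discontinuities of systems of conservation laws.
\emph{Arch. Ration. Mech. Anal.}, 222:343--391, 2016.

\bibitem{Krupa} S.~G. Krupa. Criteria for the $a$-contraction and stability for
the piecewise-smooth solutions to hyperbolic balance laws.
\emph{Commun. Math. Sci.}, 18:1493--1537, 2020.

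\bibitem{Kynch} G.~J. Kynch. A theory of sedimentation.
\emph{Trans. Faraday Soc.}, 48:166--176, 1952.

\bibitem{LV} N.~Leger and A.~Vasseur. Relative entropy and the stability of
shocks and contact discontinuities for systems of conservation laws with non-BV
perturbations. \emph{Arch. Ration. Mech. Anal.}, 201:271--302, 2011.

\bibitem{PZ} R.~Pan and K.~Zhao. Initial boundary value problem for compressible
Euler equations with damping. \emph{Indiana Univ. Math. J.}, 57:2257--2282, 2008.

\bibitem{RXX} J.~Rauch, C.~Xie and Z.~Xin. Global stability of steady transonic
Euler shocks in quasi-one-dimensional nozzles.
\emph{J. Math. Pures Appl.}, 99:395--408, 2013.

\end{thebibliography}

\end{document}
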